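\documentclass[11pt,twoside]{amsart}

\usepackage[hmargin={3cm,3cm},vmargin={3cm,3cm},includehead]{geometry}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\ab}{{\alpha\beta}}
\newcommand{\ba}{{\beta\alpha}}
\newcommand{\ag}{{\alpha\gamma}}
\newcommand{\bg}{{\beta\gamma}}
\newcommand{\vac}{|0\rangle}
\newcommand{\cov}{\langle 0|}
\newcommand{\one}{\langle\mathbf{1}|}
\newcommand{\bA}{\mathbf{a}}
\newcommand{\bB}{\mathbf{b}}
\newcommand{\bC}{\mathbf{c}}
\newcommand{\bD}{\mathbf{d}}
\newcommand{\Rc}{\check{R}}
\newcommand{\Ryb}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\done}{\hfill$\blacksquare$\medskip}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Block tetrahedra and Frobenius super-algebras]{Block tetrahedra and Frobenius super-algebras}
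\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the non-degenerate three-dimensional quantum zero curvature representations whose Lax matrices act in Fock spaces and consist of blocks of any size and parity. They are in one-to-one correspondence with skew-invertible Hecke-type solutions of the Yang-Baxter equation over symmetric Frobenius super-algebras. In every case we give the three-dimensional $R$-matrix explicitly and prove the tetrahedron equation. Bose and Fermi oscillators arise from blocks of size one. Larger blocks give solutions that cannot be assembled from these oscillators, and every Hecke symmetry with $q^2\neq1$ produces a solution of the tetrahedron equation.
\end{abstract}

\maketitle

\section*{Introduction}

Sergeev \cite{S08} asked which algebras of observables turn Korepanov's zero curvature equation \cite{Kor} into a quantum equation of motion. For two-by-two Lax matrices he found, with sketched proofs, the Bose $q$-oscillator and the Fermi oscillator. From them he obtained eight tetrahedron and super-tetrahedron equations. His method does not apply when the four entries of the Lax matrix are replaced by blocks, and he left that case as an open problem. Here we solve it for Fock representations.

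The oscillator solutions are now well understood. The bosonic one \cite{KV,BS} intertwines representations of quantized function algebras \cite{KS,KO} and relates PBW bases \cite{KOY}. Its fermionic partners have been obtained from PBW bases of quantum super-algebras \cite{Yon}, and the two-dimensional reductions of mixed products are identified in \cite{KOS}. Further solutions come from $q$-Weyl algebras and cluster mutations \cite{KMY,IKSTY}. Matrix and non-commutative variables are familiar for classical tetrahedron maps \cite{Kor,DK}. For the quantum problem with blocks, however, we know of no classification, and of no Fock space solutions other than products of scalar ones.

The first section sets up the problem. The second section gives the answer, Theorem \ref{Th-1}: the blocks necessarily lie in a symmetric Frobenius super-algebra, each auxiliary line carries a Hecke-type solution of the Yang-Baxter equation, and these data determine the Lax matrices. No commutation relations are assumed in advance. The Fock spaces are constructed in the third section. The fourth section contains Theorem \ref{Th-2}, which gives the intertwiners, a criterion for their invertibility, and the tetrahedron equation. No genericity is needed, so roots of unity are included.

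In the fifth section we recover the oscillators of \cite{S08}, obtain versions of all eight tetrahedra without parity signs, and exhibit two families beyond the oscillator class. The sixth section treats the reduction to two dimensions.

\section{Zero curvature representation with blocks}

All vector spaces are complex and $\mathbb{Z}_2$-graded, and all tensor products obey the sign rule. An \emph{operator matrix} is an even element $u\in\End(V)\otimes\End(F)$ with $\dim V<\infty$. Its \emph{entries} are the operators obtained by applying linear forms to the first factor. We call $u$ \emph{$A$-valued} if it lies in $A\otimes\End(F)$ for a subspace $A\subset\End(V)$. Numerical subscripts, as in $u_1v_2$, refer to copies of $\End(V)$. If the entries of $u$ and $v$ act in different tensor factors, then $u_1v_2=v_2u_1$. For this reason no parity signs appear in the proofs.

Each auxiliary line has a \emph{type} from a set $I$, and each type $\alpha$ has a finite-dimensional space $V_\alpha\neq0$. We use the same letter for a line and for its type. Several lines may have the same type; in $V_\alpha\oplus V_\beta\oplus\cdots$ each line has its own summand, with projector $e_\alpha,e_\beta,\dots$. At the crossing of two lines we place an operator matrix
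\begin{equation}\label{X}
X^{\ab}=\begin{pmatrix}a&b\\ c&d\end{pmatrix}\in\End(V_\alpha\oplus V_\beta)\otimes\End(F_{\ab}),
\end{equation}
extended by the identity to all other lines. Its blocks carry the superscript $\ab$ when needed. We call $X^{\ab}$ a \emph{Fock vertex} if the following hold.
\begin{itemize}
\item[(F1)] $F_{\ab}=\bigoplus_{n\geq0}F^{(n)}_{\ab}$, and $F^{(0)}_{\ab}$ is spanned by an even vector $\vac$. The entries of $a$ and $d$ preserve $n$, those of $b$ raise it by one, and those of $c$ lower it by one.
\item[(F2)] $a\vac=\lambda\vac$ and $d\vac=\mu\vac$, where $\lambda$ and $\mu$ are non-zero multiples of unit matrices.
\item[(F3)] The entries of $b$ generate $F_{\ab}$ from $\vac$. The common kernel of the entries of $c$ is $\mathbb{C}\vac$.
\end{itemize}
The grading operator is denoted by $N^{\ab}$. A family of Fock vertices $X^{\ab}$, $(\alpha,\beta)\in I^2$, is \emph{non-degenerate} if for each $\alpha$ the matrix $\langle\varphi|b^{\alpha\alpha}\vac$ is invertible for some even covector $\langle\varphi|$. For blocks of size one this only says that $b^{\alpha\alpha}\neq0$.

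For three lines put
\begin{equation}
M=X^{\ab}X^{\ag}X^{\bg},\qquad M'=X^{\bg}X^{\ag}X^{\ab},\qquad H=F_{\ab}\otimes F_{\ag}\otimes F_{\bg}.
\end{equation}
An \emph{intertwiner} is an even operator $R=R^{\alpha\beta\gamma}$ on $H$ such that
\begin{equation}\label{int}
M\,R=R\,M'.
\end{equation}
If $R$ is invertible, this says that the three matrices $RXR^{-1}$ solve Korepanov's equation: their product in the reversed order equals $M$.

\medskip
\noindent\textbf{Problem:} \emph{Find all non-degenerate families of Fock vertices that have an invertible intertwiner for every triple of types.}
\medskip

The numbers $\lambda,\mu$ are spectral parameters and can be removed as in \cite{S08}. Write each vertex as $X_{\lambda,\mu}=\diag(1,\mu)\,X\diag(\lambda,1)$, where $X$ has $\lambda=\mu=1$. Put
\[
u=\lambda^{\bg}/\lambda^{\ag},\qquad v=\lambda^{\ab}\mu^{\bg},\qquad w=\mu^{\ab}/\mu^{\ag},
\]
and let $g=\diag(1,\mu^{\ab},\mu^{\ag}\mu^{\bg})$ and $g'=\diag(\lambda^{\ab}\lambda^{\ag},\lambda^{\bg},1)$. By (F1),
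\[
v^{-N^{\ag}}M_{\lambda,\mu}\,v^{N^{\ag}}=gMg',\qquad
u^{N^{\ab}}w^{N^{\bg}}M'_{\lambda,\mu}\,u^{-N^{\ab}}w^{-N^{\bg}}=gM'g'.
\]
The intertwiners with and without parameters therefore correspond by
\begin{equation}\label{spectral}
R_{\lambda,\mu}=v^{N^{\ag}}R\,u^{N^{\ab}}w^{N^{\bg}}.
\end{equation}
\emph{From now on all Fock vertices have $\lambda=\mu=1$.}

We shall use two forms of (\ref{int}). In the first, the line $\gamma$ is separated from the other two:
\begin{equation}\label{Y}
\begin{aligned}
X^{\ag}X^{\bg}&=\left(\begin{array}{cc|c}
a^{\ag}&b^{\ag}c^{\bg}&b^{\ag}d^{\bg}\\
0&a^{\bg}&b^{\bg}\\ \hline
c^{\ag}&d^{\ag}c^{\bg}&d^{\ag}d^{\bg}\end{array}\right)
=\begin{pmatrix}\bA&\bB\\ \bC&\bD\end{pmatrix},\\[2mm]
X^{\bg}X^{\ag}&=\left(\begin{array}{cc|c}
a^{\ag}&0&b^{\ag}\\
b^{\bg}c^{\ag}&a^{\bg}&b^{\bg}d^{\ag}\\ \hline
d^{\bg}c^{\ag}&c^{\bg}&d^{\bg}d^{\ag}\end{array}\right)
=\begin{pmatrix}\bA'&\bB'\\ \bC'&\bD'\end{pmatrix}.
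\end{aligned}
\end{equation}
With $X=X^{\ab}$, relation (\ref{int}) becomes
\begin{equation}\label{int-block}
X\bA\,R=R\,\bA'X,\qquad X\bB\,R=R\,\bB',\qquad \bC\,R=R\,\bC'X,\qquad \bD\,R=R\,\bD'.
\end{equation}
In the second form all three lines are kept apart. The blocks above the diagonal are
\begin{equation}\label{upper}
\begin{aligned}
M^{\ab}&=b^{\ab}a^{\bg}+a^{\ab}b^{\ag}c^{\bg},&\qquad M'^{\,\ab}&=a^{\ag}b^{\ab},\\
M^{\ag}&=b^{\ab}b^{\bg}+a^{\ab}b^{\ag}d^{\bg},& M'^{\,\ag}&=b^{\ag},\\
M^{\bg}&=d^{\ab}b^{\bg}+c^{\ab}b^{\ag}d^{\bg},& M'^{\,\bg}&=b^{\bg}d^{\ag}.
\end{aligned}
\end{equation}
Let $H^{m,n}\subset H$ be the finite-dimensional subspace on which $N^{\ab}+N^{\ag}=m$ and $N^{\ag}+N^{\bg}=n$. We identify $F_{\ab}$ with $\bigoplus_mH^{m,0}$ and $F_{\bg}$ with $\bigoplus_nH^{0,n}$.

\begin{lemma}\label{L-cyclic}
{\rm(i)} For lines $\alpha_1,\dots,\alpha_k$ define $K'(1)=1$ and
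\[
K'(k)=X^{\alpha_{k-1}\alpha_k}\cdots X^{\alpha_1\alpha_k}\,K'(k-1).
\]
The entries of $K'(k)$ generate $\bigotimes_{i<j}F_{\alpha_i\alpha_j}$ from the vacuum.

{\rm(ii)} Every intertwiner maps $\vac$ to a multiple of $\vac$. At most one intertwiner has $R\vac=\vac$. Such an $R$ preserves each $H^{m,n}$ and is the identity on $F_{\ab}$ and on $F_{\bg}$.
\end{lemma}

\noindent\textbf{Proof.} (i) Let $Z=X^{\alpha_{k-1}\alpha_k}\cdots X^{\alpha_1\alpha_k}$. Its corner on the first $k-1$ lines is block triangular. The diagonal blocks of the corner are $a^{\alpha_j\alpha_k}$, and each of its other non-zero blocks contains a factor $c$. So, on vectors with the vacuum in all the spaces $F_{\alpha_j\alpha_k}$, the corner of $K'(k)$ acts as $K'(k-1)$. By induction we obtain all such vectors. The last block column of $K'(k)$ contains the blocks $b^{\alpha_j\alpha_k}d^{\alpha_{j-1}\alpha_k}\cdots d^{\alpha_1\alpha_k}$. If we apply them in the order $j=k-1,\dots,1$, every $d$ acts on a vacuum, and (F3) gives the whole space.

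(ii) Corresponding blocks of $M$ and $M'$ shift $(m,n)$ in the same way. The blocks below the diagonal lower $m$ or $n$, so they kill $\vac$. Hence $R\vac$ is killed by $M^{\gamma\alpha}=c^{\ag}$, $M^{\ba}=c^{\ab}a^{\ag}$ and $M^{\gamma\beta}=d^{\ag}c^{\bg}$. By (F3) it is a multiple of $\vac$. Uniqueness and the conservation of $(m,n)$ now follow from (i). Finally, $M^{\ab}$ and $M'^{\,\ab}$ both act on $F_{\ab}$ as $b^{\ab}$, while $M^{\bg}$ and $M'^{\,\bg}$ both act on $F_{\bg}$ as $b^{\bg}$. \done

\section{Classification theorem}

\subsection{Hecke data}

A \emph{Hecke datum} on the spaces $V_\alpha$ consists of the following.
\begin{itemize}
\item[(H1)] Graded subspaces $A^{\ab}\subset\Hom(V_\beta,V_\alpha)$ with $A^{\ab}A^{\bg}\subset A^{\ag}$ and $1\in A^{\alpha\alpha}$.
\item[(H2)] Even non-degenerate tensors $t^{\ab}\in A^{\ab}\otimes A^{\ba}$ with
\[
t^{\ab}_{21}=t^{\ba}_{12},\qquad t^{\ba}_{12}\,z_1=z_2\,t^{\bg}_{12}\quad\text{for all } z\in A^{\ag}.
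\]
\item[(H3)] Even invertible elements $S=S^\alpha\in A^{\alpha\alpha}\otimes A^{\alpha\alpha}$ with
\begin{equation}\label{hecke}
S_{12}S_{13}S_{23}=S_{23}S_{13}S_{12},\qquad S_{12}^{}-S_{21}^{-1}=t^{\alpha\alpha}_{12}.
\end{equation}
\end{itemize}
The datum is \emph{skew-invertible} if each element $(S^\alpha_{21})^{-1}$ is also invertible in the algebra $A^{\alpha\alpha}\otimes(A^{\alpha\alpha})^{\rm op}$.

For a finite set of lines put $A=\bigoplus A^{\ab}$ and $t=\sum t^{\ab}$, summing over all ordered pairs of lines, equal or not. Conditions (H1) and (H2) say that $A$ is a symmetric Frobenius super-algebra with Casimir element $t$. The main example is $A=\End(V)$ with $t$ a multiple of the graded permutation $P$. In general $t$ need not be invertible, but moving $t_{12}$ through an $A$-valued expression still exchanges the labels $1$ and $2$. For instance,
\begin{equation}\label{swap}
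t_{12}u_1v_2=u_2v_1t_{12},\qquad t_{12}S_{13}=S_{23}t_{12},\qquad t_{12}t_{13}=t_{23}t_{12}.
\end{equation}
The second equation in (\ref{hecke}) is Mudrov's form of the Hecke condition \cite{Mud}; a related quadratic relation defines the algebras of \cite{RS}.

To an ordered list of lines we attach the numerical matrix
\begin{equation}\label{Q}
Q^{\alpha_1\dots\alpha_k}=\sum_iS^{\alpha_i}+\sum_{i\neq j}e_{\alpha_i}\otimes e_{\alpha_j}+\sum_{i<j}t^{\alpha_i\alpha_j}.
\end{equation}
This is the glueing operation of \cite{Gur,MM,Mud}.

\subsection{The classification}

\begin{theorem}\label{Th-1}
A non-degenerate family of Fock vertices has invertible intertwiners for all triples of types if and only if there is a skew-invertible Hecke datum such that every $X=X^{\ab}$ is $A$-valued and satisfies
\begin{equation}\label{QXX}
Q^{\ab}_{12}\,X_1X_2=X_2X_1\,Q^{\ba}_{12}.
\end{equation}
The family determines the datum. Every skew-invertible Hecke datum arises from such a family, which is unique up to isomorphisms of the Fock spaces.
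\end{theorem}

Relation (\ref{QXX}) is a quantum matrix relation \cite{FRT} with opposite orders of the two lines on its two sides. For a Hecke datum and an $A$-valued $X$ it is equivalent to the ten relations
\begin{gather}
S_{12}a_1a_2=a_2a_1S_{12},\qquad S_{12}d_1d_2=d_2d_1S_{12},\qquad a_1d_2=d_2a_1,\label{rel-ad}\\
S_{12}b_1b_2=b_2b_1S_{12},\qquad S_{12}c_1c_2=c_2c_1S_{12},\label{rel-bc}\\
a_2b_1=S_{12}b_1a_2,\qquad d_1b_2=b_2d_1S_{12},\qquad c_1b_2=b_2c_1+t_{12}a_1d_2,\label{ord-b}\\
c_1a_2=a_2c_1S_{12},\qquad c_2d_1=S_{12}d_1c_2.\label{ord-c}
\end{gather}
Here $S$ is $S^\alpha$ or $S^\beta$, whichever fits the adjacent blocks. Indeed, by (\ref{swap}) these are ten of the sixteen blocks of (\ref{QXX}). The other six are
\begin{gather*}
(S_{12}-t_{12})a_1b_2=b_2a_1,\qquad b_1d_2=d_2b_1(S_{12}-t_{12}),\qquad c_2b_1=b_1c_2+t_{12}d_1a_2,\\
a_1c_2=c_2a_1(S_{12}-t_{12}),\qquad (S_{12}-t_{12})c_1d_2=d_2c_1,\qquad d_1a_2=a_2d_1.
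\end{gather*}
They follow from the ten by exchanging the labels $1$ and $2$ and using (\ref{hecke}).

\medskip
\noindent\textbf{Proof of Theorem \ref{Th-1}, first part.} Suppose that invertible intertwiners exist. By Lemma \ref{L-cyclic} we may assume $R\vac=\vac$. We construct a Hecke datum and prove (\ref{QXX}). The remaining assertions are proved at the end of Section \ref{S-int}.

\smallskip
\emph{Step 1: the algebra.} Let $A^{\ab}$ be the space of all matrices $\langle\varphi|b^{\ab}\vac$. By (F3) it is dual to $F^{(1)}_{\ab}$. The second line of (\ref{upper}) gives
\begin{equation}\label{R010}
R\,b^{\ag}\vac=\bigl(b^{\ag}+b^{\ab}b^{\bg}\bigr)\vac.
\end{equation}
The left side lies in $A^{\ag}\otimes H$, so $A^{\ab}A^{\bg}\subset A^{\ag}$. The algebra $A^{\alpha\alpha}$ contains an invertible matrix, and hence contains $1$ by the Cayley-Hamilton theorem. This proves (H1). Let $\one$ be the covector on $F^{(1)}_{\alpha\alpha}$ with $\one b^{\alpha\alpha}\vac=1$.

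\smallskip
\emph{Step 2: the tensors $t$ and $S$.} By (\ref{upper}),
\begin{equation}\label{101}
M'^{\,\ab}_2M'^{\,\bg}_1\vac=M'^{\,\bg}_1M'^{\,\ab}_2\vac=b^{\ab}_2b^{\bg}_1\vac.
\end{equation}
Applying $R$ we get $M^{\ab}_2M^{\bg}_1\vac=M^{\bg}_1M^{\ab}_2\vac$. The components of this equality with $N^{\ag}=1$ and $N^{\ag}=0$ are
\begin{align}
b^{\ag}_2\,(c_2b_1)^{\bg}\vac&=(c_1b_2)^{\ab}\,b^{\ag}_1\vac,\label{key-t}\\
b^{\ab}_2\,(a_2b_1)^{\bg}\vac&=(d_1b_2)^{\ab}\,b^{\bg}_1\vac.\label{key-S}
\end{align}

Define $t^{\ba}_{12}=\cov(c_1b_2)^{\ab}\vac$. By (F3) the entries of $\cov c$ span the dual of $F^{(1)}_{\ab}$. So the contractions of $t^{\ba}$ in its first factor span exactly $A^{\ab}$. Equation (\ref{key-t}) says that
\[
z_2\,t^{\gamma\beta}_{21}=t^{\ba}_{12}\,z_1\qquad\text{for all }z\in A^{\ag}.
\]
Taking $\gamma$ of the same type as $\alpha$ and $z=1$, we find $t^{\ab}_{21}=t^{\ba}_{12}$. The contractions of $t^{\ba}$ in its second factor therefore span exactly $A^{\ba}$. This proves (H2).

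Define $S^\beta_{12}=\one(d_1b_2)^{\beta\beta}\vac$, an element of $\End(V_\beta)\otimes A^{\beta\beta}$. In (\ref{key-S}) take $\alpha$ of type $\beta$ and apply $\one$ in $F_{\ab}$. This gives the first of the relations
\begin{equation}\label{one-particle}
(a_2b_1)^{\bg}\vac=S^\beta_{12}\,b^{\bg}_1\vac,\qquad (d_1b_2)^{\ab}\vac=b^{\ab}_2\,S^\beta_{12}\vac.
\end{equation}
In particular $S^\beta_{12}=\one(a_2b_1)^{\beta\beta}\vac$ also lies in $A^{\beta\beta}\otimes\End(V_\beta)$, so it lies in $A^{\beta\beta}\otimes A^{\beta\beta}$. The second relation follows from (\ref{key-S}) by taking $\gamma$ of type $\beta$ and applying $\one$ in $F_{\bg}$.

\smallskip
\emph{Step 3: the exchange relation.} Define $Q$ by (\ref{Q}). Let $\xi$ be the column with blocks $b^{\ag}$ and $b^{\bg}$, and let $\psi\in F_{\ab}\subset H$. Then $\bB\psi=\bB'\psi=\xi\psi$ and $R\psi=\psi$, so (\ref{int-block}) gives
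\begin{equation}\label{R-is-X}
R\,\xi\psi=X\xi\psi.
\end{equation}
Next, we have
\begin{equation}
\bA_2\,\xi_1\psi=Q^{\ba}_{12}\,\xi_1\psi,\qquad \bA'_2\,\xi_1\psi=Q^{\ab}_{12}\,\xi_1\psi.
\end{equation}
For the diagonal blocks of $\bA$ and $\bA'$ this follows from (\ref{one-particle}) and (F2). The off-diagonal block of $\bA$ contributes
\[
b^{\ag}_2c^{\bg}_2b^{\bg}_1\psi=b^{\ag}_2t^{\bg}_{12}\psi=t^{\ba}_{12}b^{\ag}_1\psi,
\]
and that of $\bA'$ contributes the same expression with $\alpha$ and $\beta$ exchanged.

Now apply both sides of $R\,\bA'_2X_2=X_2\bA_2R$ to $\xi_1\psi$. The entries of $X$ act in a different factor from those of $\bA$, $\bA'$ and $\xi$, so the result is
\[
Q^{\ab}_{12}X_1X_2\,\xi_1\psi=X_2X_1Q^{\ba}_{12}\,\xi_1\psi.
\]
If $\gamma$ has type $\alpha$, the covector $\one\otimes\cov$ on $F_{\ag}\otimes F_{\bg}$ turns $\xi$ into the inclusion of $V_\alpha$ in $V_\alpha\oplus V_\beta$. If $\gamma$ has type $\beta$, the covector $\cov\otimes\one$ gives the inclusion of $V_\beta$. Together these prove (\ref{QXX}). The same covectors applied to (\ref{R-is-X}) show that $X$ is $A$-valued, since the left side of (\ref{R-is-X}) lies in $(A^{\ag}\oplus A^{\bg})\otimes H$.

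\smallskip
\emph{Step 4: the equations for $S$.} Take two lines of the same type $\alpha$. One block of (\ref{QXX}) is $S_{12}a_1b_2=b_2a_1+a_2b_1t_{12}$. By (\ref{one-particle}), its matrix element between $\one$ and $\vac$ is
\[
S_{12}S_{21}=1+S_{12}\,t^{\alpha\alpha}_{12}.
\]
Thus $S$ is invertible and obeys the second equation in (\ref{hecke}). Another block is $S_{12}a_1a_2=a_2a_1S_{12}$. Its matrix element between $\one$ and $b_3\vac$ is $S_{12}S_{32}S_{31}=S_{31}S_{32}S_{12}$, which is the Yang-Baxter equation. This proves (H3). \done

\section{Fock representations}

Relations (\ref{ord-b}) and (\ref{ord-c}) allow \emph{normal ordering}. Every monomial in the entries of $X$ is a linear combination of monomials with all $b$'s on the left and all $c$'s on the right. The process terminates, because each step either removes a letter $b$ or lowers the number of wrongly ordered pairs. We use this in the following form.

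\begin{lemma}\label{L-GNS}
Let $Z$ and $Z'$ be two-by-two block operator matrices of the same size. Let them act on non-negatively graded spaces $W$ and $W'$ with a common degree zero part $G$, with blocks of the degrees listed in {\rm(F1)}. Suppose that
\begin{itemize}
\item both obey relations of the form {\rm(\ref{ord-b}), (\ref{ord-c})}, with the same numerical matrices in the places of $S$ and $t$;
\item their diagonal blocks agree on $G$;
\item the entries of $Z'$ generate $W'$ from $G$;
\item the entries of the lower left block of $Z$ have common kernel $G$.
\end{itemize}
Then there is a unique even map $R:W'\to W$ with $R|_G=1$ and $ZR=RZ'$.
\end{lemma}

\noindent\textbf{Proof.} Let $p$ denote the projection to degree zero. For a non-commutative polynomial $f$ in the entries, normal ordering gives
\[
p\,f(Z)\psi=p\,f(Z')\psi\qquad(\psi\in G),
\]
because only monomials in the diagonal blocks contribute. We must put $R\sum_if_i(Z')\psi_i=\sum_if_i(Z)\psi_i$, and it remains to see that this is well defined. Suppose that $\sum_if_i(Z')\psi_i=0$, and let $\chi=\sum_if_i(Z)\psi_i$. Then $p\,g(Z)\chi=0$ for every polynomial $g$. By the last assumption, a non-zero homogeneous vector can be lowered step by step to a non-zero vector of $G$. Hence $\chi=0$. \done

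\begin{proposition}\label{P-Fock}
For every Hecke datum and every pair of types there is an $A$-valued Fock vertex satisfying {\rm(\ref{QXX})}. It is unique up to isomorphism.
\end{proposition}

\noindent\textbf{Proof.} Uniqueness follows from Lemma \ref{L-GNS} with $G=\mathbb{C}\vac$, applied in both directions. For existence we divide a free algebra by the radical of a pairing, as in \cite[Chapter 1]{Lus}.

Let $T$ be the tensor algebra of the dual of $A^{\ab}$, with $\vac=1$. Let $b\in A^{\ab}\otimes\End(T)$ be the canonical element, acting by left multiplication. Put $a\vac=\vac$, $d\vac=\vac$ and $c\vac=0$. Since $T$ is free, relations (\ref{ord-b}) then define $A$-valued matrices $a$, $d$, $c$ on $T$ by induction on the degree.

For each of the other seven relations let $\Delta$ be the left side minus the right side. Except for the $bb$ relation, $\Delta\vac=0$. To show that $\Delta=0$ it is then enough to move $\Delta$ through $b_3$. The Yang-Baxter equation and (\ref{ord-b}) give
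\[
\Delta^{aa}b_3=S_{31}S_{32}\,b_3\Delta^{aa},\qquad
\Delta^{dd}b_3=b_3\Delta^{dd}S_{13}S_{23},\qquad
\Delta^{ad}b_3=S_{31}\,b_3\Delta^{ad}S_{23}.
\]
So (\ref{rel-ad}) holds on $T$. Using $a_id_j=d_ja_i$ and (\ref{swap}), we next find
\begin{align*}
\Delta^{ca}b_3&=S_{32}\,b_3\Delta^{ca}+t_{13}\,(S_{12}a_1a_2-a_2a_1S_{12})\,d_3,\\
\Delta^{cd}b_3&=b_3\Delta^{cd}S_{13}-t_{23}\,a_2\,(S_{13}d_1d_3-d_3d_1S_{13}).
\end{align*}
The brackets vanish, so (\ref{ord-c}) holds on $T$. For the $cc$ relation, (\ref{ord-b}), (\ref{ord-c}) and (\ref{swap}) give
\begin{align*}
\Delta^{cc}b_3-b_3\Delta^{cc}
&=S_{12}\,(t_{13}a_1d_3c_2+t_{23}c_1a_2d_3)-(t_{23}a_2d_3c_1+t_{13}c_2a_1d_3)\,S_{12}\\
&=t_{13}\,a_1c_2d_3\,(1-S_{21}S_{12})+t_{23}\,(S_{13}^{}-S_{31}^{-1})\,a_2c_1d_3\,S_{12}\\
&=(t_{23}t_{13}-t_{13}t_{12})\,a_2c_1d_3\,S_{12}=0.
\end{align*}
The last line uses (\ref{hecke}) and its consequence $1-S_{21}S_{12}=-t_{12}S_{12}$. So $\Delta^{cc}=0$. In the same way,
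\begin{align*}
c_3\Delta^{bb}-\Delta^{bb}c_3
&=S_{12}\,(t_{23}b_1a_3d_2+t_{13}a_3d_1b_2)-(t_{13}b_2a_3d_1+t_{23}a_3d_2b_1)\,S_{12}\\
&=t_{23}\,a_3b_1d_2\,(1-S_{21}S_{12})+t_{13}\,(S_{32}^{}-S_{23}^{-1})\,a_3b_2d_1\,S_{12}\\
&=(t_{13}t_{23}-t_{23}t_{12})\,a_3b_2d_1\,S_{12}=0.
\end{align*}

Let $J$ be the space of $\chi\in T$ with $\cov f(X)\chi=0$ for all polynomials $f$. It is graded and invariant, and it does not contain $\vac$. By normal ordering, $\chi\in J$ if and only if $\cov c_1\cdots c_n\chi=0$ for all $n\geq0$. Since $\Delta^{bb}$ commutes with $c_3$ and $\cov\Delta^{bb}=0$, the entries of $\Delta^{bb}$ map $T$ into $J$. Thus all ten relations hold on
\begin{equation}
F_{\ab}=T/J.
\end{equation}
A vector of positive degree that is mapped into $J$ by all entries of $c$ lies in $J$. This proves (F3), and (F1) and (F2) hold by construction. \done

\section{Intertwiners and the tetrahedron equation}\label{S-int}

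\begin{theorem}\label{Th-2}
Let $X^{\ab}$ be the Fock vertices of a Hecke datum.

{\rm(i)} Every triple of lines has a unique intertwiner with $R\vac=\vac$. With the columns $\bB$, $\bB'$ of {\rm(\ref{Y})}, it is given by
\begin{equation}\label{R-formula}
R^{\alpha\beta\gamma}\;\bB'_1\cdots\bB'_n\,\psi=X^{\ab}_1\cdots X^{\ab}_n\;\bB_1\cdots\bB_n\,\psi,\qquad \psi\in F_{\ab},\quad n\geq0.
\end{equation}

{\rm(ii)} These intertwiners are all invertible if and only if the datum is skew-invertible.

{\rm(iii)} For any four lines the tetrahedron equation
\begin{equation}\label{TE}
R^{\alpha\beta\gamma}R^{\alpha\beta\delta}R^{\alpha\gamma\delta}R^{\beta\gamma\delta}
=R^{\beta\gamma\delta}R^{\alpha\gamma\delta}R^{\alpha\beta\delta}R^{\alpha\beta\gamma}
\end{equation}
holds on $F_{\ab}\otimes F_{\ag}\otimes F_{\bg}\otimes F_{\alpha\delta}\otimes F_{\beta\delta}\otimes F_{\gamma\delta}$.
\end{theorem}

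If the six spaces are numbered in this order, (\ref{TE}) takes the usual form $R_{123}R_{145}R_{246}R_{356}=R_{356}R_{246}R_{145}R_{123}$. For a single type of line it is an equation for one operator on $F^{\otimes3}$.

\medskip
\noindent\textbf{Proof of (i).} For any list of lines in which $\alpha$ and $\beta$ are adjacent, the matrix $X=X^{\ab}$, extended by the identity, satisfies
\begin{equation}\label{extend}
Q^{\dots\ab\dots}X_1X_2=X_2X_1\,Q^{\dots\ba\dots}.
\end{equation}
To see this, put $e=e_\alpha+e_\beta$. The differences $Q^{\dots\ab\dots}-Q^{\ab}$ and $Q^{\dots\ba\dots}-Q^{\ba}$ are equal. They consist of terms that do not involve $\alpha$ and $\beta$, and of terms of the forms $e\otimes e_\gamma$, $e_\gamma\otimes e$, $(e\otimes e_\gamma)t$ and $(e_\gamma\otimes e)t$. Each such term $U$ satisfies $UX_1X_2=X_2X_1U$, by (\ref{swap}) and because $X$ is the identity on $V_\gamma$. Adding (\ref{QXX}) gives (\ref{extend}).

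Three applications of (\ref{extend}) show that
\[
Q^{\alpha\beta\gamma}M_1M_2=M_2M_1Q^{\gamma\beta\alpha},\qquad
Q^{\alpha\beta\gamma}M'_1M'_2=M'_2M'_1Q^{\gamma\beta\alpha}.
\]
Split $M$ and $M'$ into blocks along $(V_\alpha\oplus V_\beta)\oplus V_\gamma$, and grade $H$ by $N^{\ag}+N^{\bg}$. Five blocks of these equations have the form (\ref{ord-b}), (\ref{ord-c}). In them $S^\alpha$ is replaced by $Q^{\ab}$ on the left and by $Q^{\ba}$ on the right, and $S^\beta$ is replaced by $S^\gamma$.

On $G=F_{\ab}$ the diagonal blocks of both $M$ and $M'$ act as $X^{\ab}$ and $1$. The entries of $\bB'$ generate $H$ from $G$, as in Lemma \ref{L-cyclic}. The entries of $\bC=(c^{\ag},\,d^{\ag}c^{\bg})$ have common kernel $G$ by (F3). Lemma \ref{L-GNS} now gives $R$. Formula (\ref{R-formula}) follows by iterating $R\,\bB'=X\bB\,R$. \done

\noindent\textbf{Proof of (ii).} We start with $H^{1,1}=F^{(1)}_{\ag}\oplus\bigl(F^{(1)}_{\ab}\otimes F^{(1)}_{\bg}\bigr)$. Since $t$ is non-degenerate, each $F^{(1)}$ is dual to the corresponding block of $A$. From (\ref{101}), (\ref{upper}) and (\ref{ord-b}) we get
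\begin{equation}\label{R101}
R\,b^{\ab}_2b^{\bg}_1\vac=\bigl(b^{\ab}_2S^\beta_{12}b^{\bg}_1+t^{\ba}_{12}b^{\ag}_1\bigr)\vac.
\end{equation}
Together with (\ref{R010}), (H2) and (\ref{hecke}) this gives
\[
R\,\bigl(b^{\ab}_2b^{\bg}_1-t^{\ba}_{12}b^{\ag}_1\bigr)\vac=b^{\ab}_2\,(S^\beta_{21})^{-1}\,b^{\bg}_1\vac.
\]
This formula and (\ref{R010}) put $R|_{H^{1,1}}$ in block triangular form. It is invertible exactly when the linear map
\[
x_2y_1\longmapsto x_2\,(S^\beta_{21})^{-1}\,y_1\qquad(x\in A^{\ab},\ y\in A^{\bg})
\]
is bijective. This map is the action of $(S^\beta_{21})^{-1}\in A^{\beta\beta}\otimes(A^{\beta\beta})^{\rm op}$ on the module $A^{\bg}\otimes A^{\ab}$. If all three lines have the same type, the module is the regular one. Hence skew-invertibility is equivalent to invertibility on $H^{1,1}$ for all triples.

It remains to show that invertibility on $H^{1,1}$ implies invertibility on $H$. The spaces $H^{m,n}$ are finite-dimensional, so it is enough to prove surjectivity. We do this in two steps.

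\smallskip
\emph{From all $H^{m,1}$ to $H$.} Let $E=F^{(1)}_{\ag}\oplus F^{(1)}_{\bg}$. The columns $\bB$ and $\bB'$ take values in $A^{\ag}\oplus A^{\bg}$, so their entries are labelled linearly by $E$. Applying $n$ entries to the vacuum defines maps $\pi$ and $\pi'$ from $E^{\otimes n}$ to the degree $n$ part of $F_{\ag}\otimes F_{\bg}$. Both are onto: apply first the block that contains $d$, and then the other block. Let $r$ be the restriction of $R$ to $F_{\ab}\otimes E=\bigoplus_mH^{m,1}$. Formula (\ref{R-formula}) says that
\begin{equation}\label{power}
R\,(1\otimes\pi')=(1\otimes\pi)\,r_1\cdots r_n,
\end{equation}
where $r_k$ acts on $F_{\ab}$ and the $k$th copy of $E$. So if $r$ is invertible, $R$ is onto.

\smallskip
\emph{From $H^{1,1}$ to all $H^{m,1}$.} We repeat the argument with the line $\alpha$ in place of $\gamma$. The first two lines of (\ref{upper}) give $R\,\tilde{\bB}'=\tilde{\bB}\,X^{\bg}R$ for the rows
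\[
\tilde{\bB}=(b^{\ab},\ a^{\ab}b^{\ag}),\qquad \tilde{\bB}'=(a^{\ag}b^{\ab},\ b^{\ag}).
\]
Therefore
\begin{equation}\label{R-row}
R\;\tilde{\bB}'_1\cdots\tilde{\bB}'_m\,\chi=\tilde{\bB}_1\cdots\tilde{\bB}_m\;X^{\bg}_1\cdots X^{\bg}_m\,\chi,\qquad\chi\in F_{\bg}.
\end{equation}
Let $\tilde E=F^{(1)}_{\ab}\oplus F^{(1)}_{\ag}$, and let $\tilde r$ be the restriction of $R$ to $\tilde E\otimes F_{\bg}=\bigoplus_nH^{1,n}$. As in (\ref{power}), we have
\[
R\,(\tilde\pi'\otimes1)=(\tilde\pi\otimes1)\,\tilde r_1\cdots\tilde r_m,
\]
where $\tilde\pi$ and $\tilde\pi'$ map $\tilde E^{\otimes m}$ onto the degree $m$ part of $F_{\ab}\otimes F_{\ag}$. Grade $\tilde E^{\otimes m}\otimes F_{\bg}$ by $N^{\bg}$ plus the number of factors in $F^{(1)}_{\ag}$. Each $\tilde r_k$ preserves this grading. In degree one it involves only the restrictions of $R$ to $H^{1,0}$ and $H^{1,1}$, so it is invertible there. Since $\tilde\pi\otimes1$ maps the degree one part onto $H^{m,1}$, the image of $R$ contains $H^{m,1}$. \done

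\noindent\textbf{Proof of (iii).} We use the uniqueness argument of \cite{KV,KS,S08}. Abbreviate the vertices $X^{\ab}$, $X^{\ag}$, $X^{\bg}$, $X^{\alpha\delta}$, $X^{\beta\delta}$, $X^{\gamma\delta}$ to $1,\dots,6$. The pairs $(1,6)$, $(2,5)$ and $(3,4)$ commute, because they have no line in common. Moving the four factors of either side of (\ref{TE}) through the product $K=123456$ gives, respectively,
\begin{align*}
&123456\to321456\to325416=352461\to356421\to653421=654321,\\
&123456=124356\to124653\to164253=614523\to654123\to654321.
\end{align*}
So each side of (\ref{TE}) is an operator $\Theta$ with $K\Theta=\Theta K'(4)$ and $\Theta\vac=\vac$. By Lemma \ref{L-cyclic}(i) there is only one such operator. \done

\noindent\textbf{Proof of Theorem \ref{Th-1}, second part.} By the first part, a non-degenerate family with invertible intertwiners consists of the Fock vertices of a Hecke datum. This datum is skew-invertible by Theorem \ref{Th-2}(ii). Conversely, a skew-invertible datum has a unique family of Fock vertices by Proposition \ref{P-Fock}, and invertible intertwiners by Theorem \ref{Th-2}.

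In this family $\cov c_1b_2\vac=t^{\ba}_{12}$. Since $t^{\ba}$ is non-degenerate, the matrices $\langle\varphi|b\vac$ fill $A^{\ab}$. So the family is non-degenerate and determines $A$ and $t$. It also determines $S_{12}=\one a_2b_1\vac$. \done

\section{Examples of tetrahedra}

\subsection{Blocks of size one}

Let each $V_\alpha$ be one-dimensional, of parity $p_\alpha$, and let all $b^{\ab}$ be non-zero. Then (H2) forces $t=hP$ with a single constant $h=q-q^{-1}\neq0$. Each $S^\alpha$ is a number $s_\alpha$, and (\ref{hecke}) becomes
\begin{equation}
\sigma_\alpha:=(-1)^{p_\alpha}s_\alpha\in\{q,\,-q^{-1}\}.
\end{equation}
Skew-invertibility is automatic. A line is thus described by the pair $(p_\alpha,\sigma_\alpha)$. From (\ref{ord-b}) we obtain
\[
a=s_\alpha^N,\qquad d=s_\beta^N,\qquad
c\,b^n\vac=\pm h\sum_{j=0}^{n-1}(\sigma_\alpha\sigma_\beta)^j\;b^{n-1}\vac,
\]
with the plus sign when both lines are even. If $\sigma_\alpha\neq\sigma_\beta$, then $\dim F_{\ab}=2$. If $\sigma_\alpha=\sigma_\beta$, then $\dim F_{\ab}$ is the multiplicative order of $q^2$, finite or infinite.

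The lines $(0,q)$ and $(1,-q^{-1})$ give the four algebras $\mathcal{A}(q^{\pm1})$ and $\mathcal{F}(q^{\pm1})$ of \cite{S08}, each in the representation where $c$ kills the vacuum. Equation (\ref{TE}) gives the eight tetrahedra of that paper in these representations. For example, take three lines $(0,q)$ with $\lambda=1$ and $\mu=-q$ at each vertex. Formulas (\ref{spectral}), (\ref{R010}) and (\ref{R101}) give
\[
|010\rangle\mapsto-q\,|010\rangle+|101\rangle,\qquad
|101\rangle\mapsto(1-q^2)\,|010\rangle+q\,|101\rangle,
\]
in agreement with the matrix elements of the $q$-oscillator $R$-matrix in \cite{KOS}.

The even lines $(0,q)$ and $(0,-q^{-1})$ give Fock spaces of the same dimensions, but now every space is even. All eight patterns of Bose and two-state spaces therefore carry tetrahedron equations in ordinary tensor products, with no parity signs. Some patterns were known in such a form \cite{BS,Yon}. In the PBW construction of \cite{Yon}, three of the six cases considered give the equation only up to sign factors.

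\subsection{Full matrix blocks}

Let $A^{\ab}=\Hom(V_\beta,V_\alpha)$ and $t=hP$ with $h=q-q^{-1}\neq0$. In terms of $\Rc=PS$, equations (\ref{hecke}) read
\begin{equation}
\Rc_{12}\Rc_{23}\Rc_{12}=\Rc_{23}\Rc_{12}\Rc_{23},\qquad(\Rc-q)(\Rc+q^{-1})=0.
\end{equation}
These define a Hecke symmetry \cite{Gur}. Our skew-invertibility is the usual skew-invertibility of $\Rc^{-1}$. By Theorem \ref{Th-2}, \emph{any four Hecke symmetries with a common $q$, $q^2\neq1$, give a solution of the tetrahedron equation}. No compatibility between them is required. The products of scalar vertices mentioned in \cite{S08} belong, by (\ref{extend}), to the standard symmetries glued from one-dimensional lines.

To find the size of the Fock spaces, let $V_\alpha$ be even and let $\beta$ be a one-dimensional line $(0,\sigma)$. With summation over repeated indices, (\ref{ord-b}) reads
\[
d=\sigma^N,\qquad a^i_j\,b^k=\Rc^{ik}_{ml}\,b^ma^l_j,\qquad c_jb^i-b^ic_j=h\,a^i_j\,d.
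\]
Writing $\Rc_l=\Rc_{l,l+1}$, we get
\[
c_j\,b^{i_1}\cdots b^{i_k}\vac
=h\Bigl(\sum_{l=1}^k\sigma^{k-l}\Rc_l\cdots\Rc_{k-1}\Bigr)^{i_1\dots i_k}_{m_1\dots m_{k-1}j}\;b^{m_1}\cdots b^{m_{k-1}}\vac.
\]
By iteration, the matrix $\cov c_{j_1}\cdots c_{j_k}b^{i_1}\cdots b^{i_k}\vac$ equals $h^k\sum_w\sigma^{\ell(w)}\Rc_w$. The sum runs over permutations $w$ of $k$ letters, $\ell$ is the length, and $\Rc_w$ is the product along a reduced word. By (F3) the rank of this matrix is $\dim F^{(k)}_{\ab}$.

Suppose that $q$ is not a root of unity. The sum is then a non-zero multiple of the Hecke symmetrizer for $\sigma=q$, and of the antisymmetrizer for $\sigma=-q^{-1}$. The generating functions $p_+(z)$ and $p_-(z)$ of their ranks satisfy $p_+(z)\,p_-(-z)=1$ \cite{Gur}.

As an example take $V_\alpha=\mathbb{C}^n$ with $n\geq3$, and the Temperley-Lieb symmetry
\begin{equation}
\Rc=q-\sum_{i,j}E_{ij}\otimes E_{ij},\qquad q+q^{-1}=n.
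\end{equation}
We may identify $A^{\alpha\alpha}\otimes(A^{\alpha\alpha})^{\rm op}$ with the algebra of linear maps on $n\times n$ matrices. Then $S_{21}^{-1}$ becomes the map $z\mapsto q^{-1}\operatorname{tr}(z)\,1-z^{T}$. Its eigenvalues are $q^{-2}$ and $\pm1$, so the datum is skew-invertible.

The $(-q^{-1})$-eigenspace of $\Rc$ is spanned by one tensor $\omega$ of rank $n$. Since $(\omega\otimes V_\alpha)\cap(V_\alpha\otimes\omega)=0$, we find
\begin{equation}
\sum_k z^k\dim F^{(k)}_{\ab}=
\begin{cases}1+nz+z^2,&\sigma=-q^{-1},\\ (1-nz+z^2)^{-1},&\sigma=q.\end{cases}
\end{equation}
In the first case the vertex has $n+2$ states. In the second case the dimensions grow exponentially, so the vertex cannot be built from finitely many Bose and Fermi oscillators.

\subsection{Nilpotent blocks}

Let $A$ be a super-commutative symmetric Frobenius algebra with nilpotent Casimir element $t$, acting on $V=A$. Put
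\begin{equation}
S=\tfrac12t+\sqrt{1+\tfrac14t^2},
\end{equation}
where the series terminates. Then $S_{12}^{}-S_{21}^{-1}=t$. The Yang-Baxter equation and skew-invertibility follow from commutativity. So each such algebra gives an invertible solution of the tetrahedron equation. This applies, for instance, to the cohomology ring of any closed oriented manifold of positive even dimension, with $t$ the class of the diagonal.

The smallest case is $A=\mathbb{C}[\eps]/(\eps^2)$, with $t=\eps_1+\eps_2$ and $S=e^{t/2}$. Here $F=\mathbb{C}[x,y]$, $N=x\partial_x+y\partial_y$, and
\begin{equation}\label{jet}
b=x+\eps y,\qquad a=d=k:=\exp\tfrac12(x\partial_y+\eps N),\qquad c=(1-\eps)\,b^{-1}(k^2-1),
\end{equation}
where $b^{-1}$ is computed over $\mathbb{C}[x^{\pm1},y]$. To check this, note that $[x\partial_y+\eps_2N,\,b_1]=t\,b_1$, so that $k_2b_1=Sb_1k_2$. Using $S^2-1=t(1+\eps_1)$ and $t\eps_1=t\eps_2$, we obtain
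\[
c_1b_2-b_2c_1=(1-\eps_1)\,b_1^{-1}(S^2-1)\,b_2\,k_1^2=t\,k_1k_2.
\]
Thus (\ref{ord-b}) holds. As $c$ kills constants, it follows that $c$ preserves polynomials, and that $\mathbb{C}[x,y]$ is a quotient of the module $T$ of Proposition \ref{P-Fock}. If $cf=0$, then $k^2f=f$, and the coefficient of $\eps$ gives $Nf=0$. So (F3) holds and the quotient is $T/J$.

Substituting (\ref{jet}) into (\ref{R-formula}) gives an invertible solution of the tetrahedron equation on $\mathbb{C}[x,y]^{\otimes3}$ with rational matrix elements. Its algebra $A$ is not semisimple, so by Theorem \ref{Th-1} the vertex differs from all those of the two previous subsections.

\section{Yang-Baxter equation}

The trace reduction of \cite{BS,S08} applies to every skew-invertible datum. Fix lines $\alpha_1,\dots,\alpha_L$ and define the formal power series
\begin{equation}
\Ryb^{\bg}(w)=\mathop{\rm Str}_{F_{\bg}}\Bigl(w^{N^{\bg}}R^{\alpha_1\bg}\cdots R^{\alpha_L\bg}\Bigr).
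\end{equation}
Its coefficients act on $\bigl(\bigotimes_\ell F_{\alpha_\ell\beta}\bigr)\otimes\bigl(\bigotimes_\ell F_{\alpha_\ell\gamma}\bigr)$. By (\ref{TE}), the invertible operator $R^{\beta\gamma\delta}$ conjugates
\[
\prod_{\ell=1}^LR^{\alpha_\ell\gamma\delta}R^{\alpha_\ell\beta\delta}R^{\alpha_\ell\beta\gamma}
\qquad\text{into}\qquad
\prod_{\ell=1}^LR^{\alpha_\ell\beta\gamma}R^{\alpha_\ell\beta\delta}R^{\alpha_\ell\gamma\delta}.
\]
It also preserves the finite-dimensional spaces $H^{m,n}$ of the triple $\beta,\gamma,\delta$. Taking the supertrace over $H^{m,n}$ with weight $u^mv^n$ and summing, we get
\begin{equation}
\Ryb^{\bg}(u)\,\Ryb^{\beta\delta}(uv)\,\Ryb^{\gamma\delta}(v)=\Ryb^{\gamma\delta}(v)\,\Ryb^{\beta\delta}(uv)\,\Ryb^{\bg}(u).
\end{equation}
For blocks of size one this is the construction that leads to $U_q(\widehat{\rm gl}(n|m))$ in \cite{S08,KOS}.

For a block example take $L=1$, an even space $V_\alpha$ with a Hecke symmetry $\Rc$, and one-dimensional lines $\beta$, $\gamma$ of the kind $(0,q)$. Write $x=b^{\ab}$ and $y=b^{\ag}$, and let $a,b,c,d$ be the entries of $X^{\bg}$. By (\ref{R-row}),
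\[
R\,y_1x_2\,\chi=(x\,b+a^{\ab}y\,d)_1\,(x\,a+a^{\ab}y\,c)_2\,\chi,\qquad\chi\in F_{\bg}.
\]
The part of the right side that preserves $N=N^{\bg}$ is $(bc+da\,\Rc)\,x_1y_2\,\chi$. Here $bc=q^{-1}(q^{2N}-1)$ and $da=q^{2N}$. If $q$ is not a root of unity, summation over $N$ gives
\begin{equation}
\Ryb^{\bg}(w)\,y_1x_2\vac=\frac{\Rc-w\,\Rc^{-1}}{(1-w)(1-q^2w)}\;x_1y_2\vac.
\end{equation}
The numerator is the trigonometric $R$-matrix attached to a Hecke symmetry \cite{Jim}. For such $q$, every $R$-matrix of this form, standard or not, is therefore a sector of a compactified three-dimensional model.

\section{Conclusion}

For Fock representations, the choice between Bose and Fermi statistics is the one-dimensional case of a wider choice. An auxiliary line may carry any skew-invertible Hecke-type solution of the Yang-Baxter equation over a symmetric Frobenius super-algebra, and there are no other non-degenerate possibilities.

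Theorem \ref{Th-1} reduces the three-dimensional problem to the finite system (H1)--(H3). It does not list the solutions of that system, which include all Hecke symmetries with $q^2\neq1$. The proof also relies on a vacuum on which $a$ and $d$ are scalar. It does not cover non-scalar vacuum values, mixtures of the two Fock representations of the Bose oscillator considered in \cite{S08}, or modular and cyclic representations. The other part of the problem posed in \cite{S08}, on algebras that are not ultra-local, remains open.

\end{document}
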